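\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\title{Gray Codes for the Faces of Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about listing all the faces of a convex polytope so that each step is as small as possible. Let $P$ be a polytope of dimension $d\geq 1$, and let $L(P)$ be its lattice of faces, including $\emptyset$ and $P$. Recall that the \emph{cover graph} $G(L(P))$ has the faces as its vertices, and that two faces are adjacent when one contains the other and their dimensions differ by one. A Hamiltonian cycle in this graph is a cyclic \emph{Gray code} for the faces of $P$. For a simplex, the cover graph is a hypercube, and the binary reflected Gray code is such a cycle.

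The cover graph is bipartite, according to the parity of the dimension. It can only be Hamiltonian if its two sides have the same size, and this is exactly what the Euler--Poincar\'e formula asserts. Behrooznia, Brenner, Merino, M\"utze, Rieck and Verciani conjectured that $G(L(P))$ has a Hamiltonian cycle for every polytope \cite[Conjecture 1]{BBMMRV}. They proved this for the following families and their polars:
\begin{itemize}
\item cubes, permutahedra of types $A$ and $B$, associahedra, graph associahedra of chordal graphs, and quotientopes. These proofs follow the zigzag method of \cite{HHMW}, which uses a recursive description of the family;
\item cyclic polytopes, by restricting the binary reflected Gray code;
\item polytopes of dimension at most three, by arguments about planar graphs.
\end{itemize}

We prove the conjecture for all simple polytopes and all simplicial polytopes, in every dimension. These are the generic polytopes: a bounded intersection of half-spaces in general position is simple, and the convex hull of points in general position is simplicial. We also show that a listing of the faces can be made to begin and end at any two faces that parity allows. We make no claim about polytopes that are neither simple nor simplicial; Warning~\ref{warn} shows where the argument uses the hypothesis.

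The method is to cover the face lattice twice by hypercubes, and to let the cycle alternate between the two layers. The following table shows where the hypercubes come from.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Simple polytopes & Simplicial spheres\\
\hline\hline
choice & generic linear function & partition into intervals\\
\hline
index set & vertices $v$ & facets $F$\\
\hline
first layer & faces with highest vertex $v$ & $[R(F),F]$\\
\hline
second layer & faces with lowest vertex $v$ & $[F\setminus R(F),F]$\\
\hline
connectivity & graph of the polytope & dual graph\\
\hline
\end{tabular}
\end{center}

\subsection*{Overlapping hypercubes}
Section~\ref{sec:blocks} isolates the graph-theoretic part of the argument.

\begin{introtheorem}[=Corollary~\ref{cor:cubes}]\label{A}
Let $G$ be a graph with at least three vertices. Suppose that we are given a family of subgraphs of $G$, each isomorphic to a hypercube of positive dimension, such that every vertex lies in exactly two members of the family and the union of the family is connected. Then $G$ has a Hamiltonian cycle.
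\end{introtheorem}

An Euler tour gives a cyclic ordering of the vertices in which consecutive vertices share a hypercube, although they may be far apart in it. We then repair the ordering one hypercube at a time. Each repair is an application of Fink's theorem \cite{Fink}, which says that any pairing of the vertices of a hypercube can be completed to a single cycle by a perfect matching of the hypercube. The device of replacing the rest of a cycle by an abstract pairing is also taken from Fink's proof. The description of Euler tours by pairings at the nodes goes back to Kotzig \cite{Kotzig}. A special case with only squares and edges underlies Rapaport-Strasser's theorem on groups generated by three involutions, two of which commute \cite{RS}.

\subsection*{Hamiltonian cycles in face lattices}
In Section~\ref{sec:cycles} we apply this criterion. Sorting the faces of a simple polytope by their highest vertex, and then by their lowest vertex, is the classical way to prove the Dehn--Sommerville relations (see \cite{Kalai} and \cite[\S\S 3.4, 8.3]{Ziegler}). Using the two partitions at the same time gives our main result.

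\begin{introtheorem}[=Theorem~\ref{thm:cycle}]\label{B}
If $P$ is a simple or simplicial polytope of dimension at least one, then $G(L(P))$ has a Hamiltonian cycle.
\end{introtheorem}

This covers, for instance, the graph associahedra of all graphs, and the permutahedra and generalized associahedra of all finite Coxeter types. It should be contrasted with the situation for vertices alone, since the graph of a simple polytope need not be Hamiltonian \cite{Tutte}. Convexity is used only to produce the partitions, and it can be replaced by a combinatorial hypothesis.

\begin{introtheorem}[=Theorem~\ref{thm:complex}]\label{C}
Let $\Delta$ be a partitionable Eulerian simplicial complex with connected dual graph. Then the cover graph of its face lattice has a Hamiltonian cycle. In particular, this holds for every shellable simplicial sphere.
\end{introtheorem}

\subsection*{Paths with prescribed endpoints}
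Havel \cite{Havel} showed that any two vertices of opposite parity in a hypercube are the ends of a Hamiltonian path. In Section~\ref{sec:paths} we extend his theorem from simplices to all simple and simplicial polytopes.

\begin{introtheorem}[=Theorem~\ref{thm:path}]\label{D}
Let $P$ be a simple or simplicial polytope of dimension at least one, and let $X,Y$ be faces of $P$. Then $G(L(P))$ has a Hamiltonian path from $X$ to $Y$ if and only if $\dim X-\dim Y$ is odd.
\end{introtheorem}

After a projective transformation, the endpoints can be placed in the hypercubes at the two extreme vertices. We route the path through these hypercubes by hand. Balinski's theorem guarantees that the remaining ones are still connected to each other.

\subsection*{Notations and terminology}
\begin{itemize}
\item All graphs and complexes are finite. Graphs have no loops or multiple edges, while multigraphs may have multiple edges. A \emph{circuit} is a connected multigraph in which every vertex has degree two. Two parallel edges form a circuit, and a circuit with at least three vertices is an ordinary cycle.
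\item A \emph{pairing} of a set $S$ is a partition of $S$ into subsets of size two. We regard a pairing as a set of edges, and write $p\sqcup m$ for the multigraph formed by the edges of $p$ and of $m$, counted with multiplicity. If $S$ is a set of vertices of a graph, a \emph{perfect matching} of $S$ is a pairing that consists of edges of the graph.
\item For a finite set $I$, the \emph{hypercube} $2^I$ is the graph on the subsets of $I$ in which two subsets are adjacent if they differ in one element. That element is the \emph{direction} of the edge, and the smaller subset is its \emph{lower end}.
\item The \emph{parity} of a finite set is that of its cardinality. The parity of a face of a polytope is that of its dimension, where $\dim\emptyset=-1$.
\item The \emph{graph of $P$} consists of the vertices and edges of $P$. It should not be confused with the cover graph $G(L(P))$. We write $\{v\}$ for a vertex $v$ when we regard it as an element of $L(P)$.
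\end{itemize}

\section{Overlapping hypercubes}\label{sec:blocks}

In this section we prove the criterion for Hamiltonicity on which the rest of the paper depends. We first name the one property of hypercubes that is needed, and then explain how sets with this property can be joined together.

\subsection{Flexible sets}

\begin{definition}
Let $G$ be a graph. A nonempty set $S$ of vertices, of even cardinality, is \emph{flexible} if for every pairing $p$ of $S$ there is a perfect matching $m$ of $S$ such that $p\sqcup m$ is a circuit.
\end{definition}

\begin{remark}
The pairs of $p$ are not required to be edges of $G$. A set of two vertices is flexible exactly when they are adjacent. For larger sets, this is the pairing-Hamiltonian property of \cite{AAAHST}. A flexible set remains flexible when edges are added to $G$.
\end{remark}

\begin{theorem}[Fink \cite{Fink}]\label{thm:fink}
The vertex set of a hypercube of positive dimension is flexible.
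\end{theorem}

The short proof is recalled in Appendix~\ref{sec:fink}.

\subsection{Block systems}

\begin{definition}
A \emph{block system} on a graph $G$ is an indexed family $(S_a)_{a\in A}$ of flexible sets, called \emph{blocks}, such that each vertex of $G$ belongs to $S_a$ for exactly two indices $a$. Its \emph{block graph} $\Gamma$ is the multigraph on $A$ that has one edge for each vertex $x$ of $G$, joining the two indices whose blocks contain $x$. The block system is \emph{connected} if $\Gamma$ is connected.
\end{definition}

\begin{theorem}\label{thm:blocks}
Let $G$ be a graph with at least three vertices, equipped with a connected block system. Then $G$ has a Hamiltonian cycle whose edge set is the disjoint union of one perfect matching of each block. In particular, every block of size two is an edge of this cycle.
\end{theorem}

\begin{proof}
Call a \emph{wiring} any choice $m=(m_a)_{a\in A}$ of a pairing $m_a$ of each block $S_a$, and put $H(m)=\bigsqcup_a m_a$. This is a multigraph on the vertex set of $G$, and all its degrees are two. We must find a wiring for which $H(m)$ is a circuit and each $m_a$ consists of edges of $G$.

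We begin by arranging the first condition alone. The multigraph $\Gamma$ is connected and has no loops, and the node $a$ has even degree $|S_a|$. Hence $\Gamma$ has a closed Euler tour. The edges of $\Gamma$ are the vertices of $G$, so the tour is a cyclic ordering $x_1,\dots,x_N$ of these vertices. Whenever the tour enters a node $a$ along $x_j$ and leaves it along $x_{j+1}$, put the pair $\{x_j,x_{j+1}\}$ into $m_a$. Each edge at $a$ is used exactly once, so $m_a$ is a pairing of $S_a$. The multigraph $H(m)$ is the circuit $x_1,\dots,x_N$.

Now let $m$ be any wiring for which $H(m)$ is a circuit, and fix $a\in A$. Remove the edges of $m_a$ from $H(m)$. Since $m_a$ is nonempty, what remains is a disjoint union of paths covering all the vertices. The elements of $S_a$ now have degree one, and all other vertices have degree two. The two ends of each path therefore form one pair of a pairing $p$ of $S_a$. By flexibility, there is a perfect matching $m'_a$ of $S_a$ such that $p\sqcup m'_a$ is a circuit. Let $m'$ be obtained from $m$ by replacing $m_a$ with $m'_a$. Then $H(m')$ arises from $p\sqcup m'_a$ by replacing each pair of $p$ with the corresponding path, so it is again a circuit.

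This operation does not change $m_c$ for $c\neq a$. After performing it once for each $a\in A$, we have a circuit through all the vertices that consists of edges of $G$. As there are at least three vertices, it is a Hamiltonian cycle.
\end{proof}

\begin{corollary}\label{cor:cubes}
Let $G$ be a graph with at least three vertices. Suppose that a family of subgraphs of $G$, each isomorphic to a hypercube of positive dimension, covers every vertex exactly twice and has connected union. Then $G$ has a Hamiltonian cycle.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:fink}, the vertex sets of the subgraphs form a block system. Blocks in different components of the block graph are disjoint, so the connectivity of the union implies that of the block graph. Apply Theorem~\ref{thm:blocks}.
\end{proof}

\section{Hamiltonian cycles in face lattices}\label{sec:cycles}

We now construct connected block systems on face lattices. We start with simple polytopes, where the construction is geometric, and then pass to simplicial complexes that need not come from a polytope.

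\subsection{Simple polytopes}

Let $P$ be a simple polytope of dimension $d\geq1$. We use two standard facts \cite[\S\S 2.5, 3.2]{Ziegler}.
\begin{enumerate}
\item Every vertex $v$ lies on exactly $d$ edges. Sending a face to the set of its edges at $v$ is an isomorphism from the poset of faces containing $v$ to the poset of all subsets of these $d$ edges. It takes dimension to cardinality.
\item If a linear function is injective on the vertices of a polytope, then the highest vertex is the only vertex with no higher neighbor.
\end{enumerate}
Fix a linear function $h$ that is injective on the vertices of $P$. Let $t$ be the highest vertex of $P$, and let $b$ be the lowest.

\begin{definition}\label{def:TB}
For a vertex $v$, let $T_v$ be the set of nonempty faces whose highest vertex is $v$, and let $B_v$ be the set of nonempty faces whose lowest vertex is $v$. We make two exceptions, in which the empty face is added:
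\[
T_b=\{\emptyset,\{b\}\},\qquad B_t=\{\emptyset,\{t\}\}.
\]
\end{definition}

In particular, $T_t$ consists of all faces containing $t$, and $B_b$ consists of all faces containing $b$.

\begin{lemma}\label{lem:system}
The sets $T_v$ and $B_v$, for all vertices $v$, form a block system on $G(L(P))$.
\end{lemma}

\begin{proof}
The sets $T_v$ partition $L(P)$, and so do the sets $B_v$. Thus every face lies in exactly two members of the family.

Let $D(v)$ be the set of edges that lead from $v$ to a lower vertex. By fact (2), applied to a face $F$ containing $v$, the highest vertex of $F$ is $v$ if and only if all edges of $F$ at $v$ belong to $D(v)$. If $v\neq b$, then $D(v)$ is nonempty, and fact (1) identifies the subgraph induced on $T_v$ with the hypercube $2^{D(v)}$. So $T_v$ is flexible by Theorem~\ref{thm:fink}. The set $T_b$ is flexible because it is an edge of the cover graph. Replacing $h$ with $-h$ gives the same conclusions for the sets $B_v$.
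\end{proof}

We call this the \emph{standard block system} associated with $h$. The next lemma is stated in the generality that Section~\ref{sec:paths} will require.

\begin{lemma}\label{lem:connected}
Let $W$ be a nonempty set of vertices that induces a connected subgraph of the graph of $P$. In any block system on the set $L(P)$ that includes $T_w$ and $B_w$ for all $w\in W$, these blocks lie in a single component of the block graph.
\end{lemma}

\begin{proof}
The face $\{w\}$ lies in both $T_w$ and $B_w$. If $w,w'\in W$ are adjacent and $h(w)<h(w')$, then the edge between them lies in both $B_w$ and $T_{w'}$.
\end{proof}

\begin{theorem}\label{thm:cycle}
If $P$ is a simple or simplicial polytope of dimension at least one, then $G(L(P))$ has a Hamiltonian cycle.
\end{theorem}

\begin{proof}
The polar of a simplicial polytope is simple and has the opposite face lattice, hence an isomorphic cover graph. So we may assume that $P$ is simple. The graph of $P$ is connected, so the standard block system is connected by Lemma~\ref{lem:connected}. Since $P$ has at least four faces, Theorem~\ref{thm:blocks} applies.
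\end{proof}

\begin{example}
Let $P$ be a square with vertices $1,2,3,4$, in order of height, and with edges $12,13,24,34$. The blocks of size four are
\[
B_1=\{1,12,13,P\},\qquad T_4=\{4,24,34,P\}.
\]
The blocks of size two form the three paths $(1,\emptyset,4)$, $(12,2,24)$ and $(13,3,34)$. Choose the matching $\{1,12\},\{13,P\}$ of $B_1$. The resulting paths pair $4$ with $24$ and $34$ with $P$, so we take the matching $\{4,34\},\{24,P\}$ of $T_4$. This gives the cycle
\[
\emptyset,\ 1,\ 12,\ 2,\ 24,\ P,\ 13,\ 3,\ 34,\ 4.
\]
\end{example}

\begin{example}
The graph associahedron of a connected graph is simple, and its nonempty faces correspond to the tubings of the graph \cite{CD}. Removing $\emptyset$ from the cycle shows that the tubings of every connected graph with at least two vertices can be listed by adding or deleting one tube at a time, beginning and ending at maximal tubings. In \cite{BBMMRV} this was proved for chordal graphs.
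\end{example}

\begin{remark}
The proof is effective. Suppose that $P$ is simple, with $n$ vertices and $N$ faces, and that the blocks are given together with their identifications with hypercubes. The Euler tour takes $O(N)$ steps. For a block of dimension $k$, finding the pairing $p$ takes $O(N)$ steps, and the recursion in Appendix~\ref{sec:fink} takes $O(k2^k)$ steps. There are $2n$ blocks, of total size $2N$, and $k\leq d<n$. The cycle is therefore found in $O(nN)$ steps. Unlike the loopless algorithms of \cite{BBMMRV} for particular families, this procedure stores the whole lattice.
\end{remark}

\begin{warning}\label{warn}
Definition~\ref{def:TB} makes sense for every polytope, but the sets it produces need not be flexible. Suppose that a vertex $v$ of a $3$-polytope has exactly three lower neighbors and at least one higher neighbor. Then $T_v$ induces a ladder with three rungs. Let $p$ be the pairing formed by the rungs. A perfect matching that completes $p$ to a circuit cannot contain a rung. The other edges form two paths with three vertices each, so there is no such matching.
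\end{warning}

\subsection{Partitionable complexes}

Let $\Delta$ be a simplicial complex, containing $\emptyset$, all of whose facets have the same cardinality $d\geq1$. Its \emph{face lattice} $L(\Delta)$ is obtained by adding a greatest element $\hat1$. A \emph{ridge} is a face of cardinality $d-1$, and the \emph{dual graph} joins two facets when they share a ridge. For $\sigma\subseteq F$, we write $[\sigma,F]$ for the set of all $\tau$ with $\sigma\subseteq\tau\subseteq F$.

\begin{definition}
The complex $\Delta$ is \emph{Eulerian} if
\begin{equation}\label{eq:euler}
\sum_{\tau\in\Delta,\ \tau\supseteq\sigma}(-1)^{d-|\tau|}=1
\qquad\text{for every }\sigma\in\Delta.
\end{equation}
It is \emph{partitionable} if one can choose a subset $R(F)$ of each facet $F$ so that the intervals $[R(F),F]$ partition $\Delta$.
\end{definition}

Condition \eqref{eq:euler} says that each link has the Euler characteristic of a sphere of the same dimension. For a ridge $\sigma$, it says that $\sigma$ lies in exactly two facets. Every simplicial sphere is Eulerian and has a connected dual graph, and every shellable complex is partitionable \cite[\S 8.3]{Ziegler}.

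The role of $-h$ is played by the following lemma, which is the usual count behind the Dehn--Sommerville relations.

\begin{lemma}\label{lem:complement}
Suppose that $\Delta$ is Eulerian and is partitioned by the intervals $[R(F),F]$. Then it is also partitioned by the intervals $[F\setminus R(F),F]$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\Delta$, and split the sum \eqref{eq:euler} according to the given partition. The interval $[R(F),F]$ contributes nothing unless $\sigma\subseteq F$. In that case it contributes the alternating sum over $[R(F)\cup\sigma,F]$, which is $1$ if $R(F)\cup\sigma=F$ and $0$ otherwise. So exactly one facet $F$ satisfies $F\setminus R(F)\subseteq\sigma\subseteq F$.
\end{proof}

\begin{theorem}\label{thm:complex}
Let $\Delta$ be a partitionable Eulerian simplicial complex with connected dual graph. Then the cover graph of $L(\Delta)$ has a Hamiltonian cycle. In particular, this holds for every shellable simplicial sphere.
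\end{theorem}

\begin{proof}
To each facet $F$ we attach the two intervals $[R(F),F]$ and $[F\setminus R(F),F]$. By Lemma~\ref{lem:complement}, each face of $\Delta$ lies in one interval of each kind. Applied to the face $\emptyset$, this shows that exactly one facet $F_0$ has $R(F_0)=\emptyset$, and exactly one facet $F_1$ has $R(F_1)=F_1$. Hence there are exactly two intervals with a single element: the second interval of $F_0$ and the first interval of $F_1$. Add $\hat1$ to both. All the sets now induce hypercubes of positive dimension, and they form a block system on the cover graph of $L(\Delta)$.

The two blocks of a facet $F$ have the element $F$ in common. A ridge $F\setminus\{x\}$ lies in the first block of $F$ if $x\notin R(F)$, and in the second if $x\in R(F)$. So a ridge shared by two facets $F,F'$ lies in a block of $F$ and in a block of $F'$. Since the dual graph is connected, so is the block system. The lattice has at least four elements, and we conclude by Theorem~\ref{thm:blocks}.
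\end{proof}

\begin{example}
The sphere underlying a complete simplicial fan is partitionable (cf.\ \cite{KO}). Indeed, choose a generic vector $\xi$, expand it in the generators of a maximal cone $F$, and let $R(F)$ be the set of generators with negative coefficient. If $x$ lies in the relative interior of a cone $\sigma$, then $R(F)\subseteq\sigma\subseteq F$ holds exactly when $x+\varepsilon\xi$ lies in the interior of $F$ for all small $\varepsilon>0$. This happens for a unique $F$. So Theorem~\ref{thm:complex} applies to every complete simplicial fan, whether or not it comes from a polytope.
\end{example}

\begin{example}
Let $k\geq1$ and $n\geq 2k+2$. Consider those diagonals of a convex $n$-gon that have at least $k$ vertices strictly on each side. The sets of such diagonals in which no $k+1$ cross pairwise form a vertex-decomposable, hence shellable, sphere \cite{Stump}. All these sets can therefore be listed by adding or deleting one diagonal at a time. The case $k=1$ is the listing of polygon dissections in \cite{BBMMRV}.
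\end{example}

\section{Paths with prescribed endpoints}\label{sec:paths}

This section is devoted to the following strengthening of Theorem~\ref{thm:cycle}.

\begin{theorem}\label{thm:path}
Let $P$ be a simple or simplicial polytope of dimension at least one, and let $X,Y$ be faces of $P$. Then $G(L(P))$ has a Hamiltonian path from $X$ to $Y$ if and only if $\dim X-\dim Y$ is odd.
\end{theorem}

Taking $X$ and $Y$ to be adjacent, we obtain:

\begin{corollary}
For a simple or simplicial polytope $P$ of dimension at least one, every edge of $G(L(P))$ lies on a Hamiltonian cycle.
\end{corollary}

The plan is to modify the standard block system so that $\{X,Y\}$ becomes a block. We first collect the tools for the modification, and then check that it preserves connectivity.

\subsection{Extreme vertices and punctured hypercubes}

We will use Balinski's theorem \cite{Balinski}: the graph of a $d$-polytope remains connected after the removal of fewer than $d$ vertices. We also need the following well-known freedom in the choice of $h$.

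\begin{lemma}\label{lem:extreme}
Let $b\neq t$ be vertices of a polytope $P$. After replacing $P$ with a polytope that has the same face lattice, there is a linear function, injective on the vertices, for which $b$ is the lowest vertex and $t$ is the highest.
\end{lemma}

\begin{proof}
Let $K$ be the cone over $P\times\{1\}$. Choose linear functions $\alpha,\beta$ that are nonnegative on $K$ and that vanish, within $K$, exactly on the rays of $b$ and of $t$, respectively. Then $\alpha+\beta$ is positive on $K\setminus\{0\}$, so $K\cap\{\alpha+\beta=1\}$ is a polytope with the same face lattice as $P$. On this polytope $\alpha$ takes values in $[0,1]$. It equals $0$ only at $b$, and it equals $1$ only at $t$. A small generic perturbation of $\alpha$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:punctured}
Let $U,V\subseteq I$ have opposite parities.
\begin{enumerate}
\item The set $2^I\setminus\{U,V\}$ has a perfect matching.
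\item Suppose that $i\in I$ and $U\setminus\{i\}\subseteq V\setminus\{i\}$. Then the matching can be chosen so that, for each of its edges of direction other than $i$, the lower end has the parity of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose any $i\in I$. Let $C_0,\dots,C_r$ be a shortest path from $U\setminus\{i\}$ to $V\setminus\{i\}$ in $2^{I\setminus\{i\}}$. Of the two sets $C_j$ and $C_j\cup\{i\}$, let $U_j$ be the one with the parity of $U$, and let $V_j$ be the other. Then $U_0=U$ and $V_r=V$.

The sets $V_j$ and $U_{j+1}$ have opposite parities, and so do $C_j$ and $C_{j+1}$. Hence $i$ belongs to both of $V_j,U_{j+1}$ or to neither, and these two sets are adjacent. Match $V_j$ with $U_{j+1}$ for $0\leq j<r$. For every $C\subseteq I\setminus\{i\}$ that is not on the path, match $C$ with $C\cup\{i\}$. This proves (1).

Under the hypothesis of (2), a shortest path is increasing. The lower end of the edge $\{V_j,U_{j+1}\}$ is then $V_j$.
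\end{proof}

\subsection{Modifying the standard block system}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
The cover graph is bipartite, and it has an even number of vertices by the Euler--Poincar\'e formula. So the ends of a Hamiltonian path have opposite parities.

Conversely, suppose that $X$ and $Y$ have opposite parities. Polarity preserves this condition, so we may assume that $P$ is simple, of dimension $d$. Let $G'$ be the cover graph with the edge $\{X,Y\}$ added, if it is not already present. It suffices to find a connected block system on $G'$ in which $\{X,Y\}$ is a block. Theorem~\ref{thm:blocks} then gives a Hamiltonian cycle of $G'$ through this edge, and deleting the edge leaves the desired path. We distinguish four cases, and in each we choose the extreme vertices by Lemma~\ref{lem:extreme}.

\medskip
\noindent\textbf{Case 1: $X$ and $Y$ have a common vertex.}
Take the highest vertex $t$ in $X\cap Y$, so that $X,Y\in T_t$. In the standard block system, replace $T_t$ with the block $\{X,Y\}$ and the edges of a perfect matching of $T_t\setminus\{X,Y\}$. Such a matching exists by Lemma~\ref{lem:punctured}(1).

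The set $W$ of vertices other than $t$ induces a connected graph. This follows from Balinski's theorem if $d\geq2$, and it is trivial if $d=1$. By Lemma~\ref{lem:connected}, the blocks $T_w,B_w$ with $w\in W$ lie in one component. This component also contains $B_t$, which shares $\emptyset$ with $T_b$. Every new block meets some $B_v$, so the system is connected.

\medskip
\noindent\textbf{Case 2: one of the faces is empty.}
Say $Y=\emptyset$, so that $X$ has even dimension. Take the highest vertex $t$ in $X$. If $X=\{t\}$, then $\{X,Y\}=B_t$ is already a block of the standard system. Otherwise choose an edge $e$ of $P$ at $t$, and replace the two blocks $T_t$ and $B_t$ with
\[
\{X,\emptyset\},\qquad \{\{t\},e\},\qquad\text{and the edges of a perfect matching of }T_t\setminus\{X,e\}.
\]
Every face still lies in exactly two blocks. As in Case 1, the blocks $T_w,B_w$ with $w\neq t$ lie in one component. Each new block contains a face of positive dimension, and such a face lies in $B_w$ for some $w\neq t$. So the system is connected.

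\medskip
In the remaining cases $X$ and $Y$ are nonempty and disjoint. As they have opposite parities, this forces $d\geq2$.

\medskip
\noindent\textbf{Case 3: $X$ and $Y$ are nonempty and disjoint, and $d=2$.}
Here we write down the path directly. We may assume that $X$ is a vertex and $Y$ is an edge. List the vertices and edges of the polygon in cyclic order as $Z_0=X,Z_1,\dots,Z_{2n-1}$. Then $Y=Z_k$ for an odd $k$ with $3\leq k\leq 2n-3$, and we take
\[
Z_0,\dots,Z_{k-1},\ \emptyset,\ Z_{k+1},\dots,Z_{2n-1},\ P,\ Z_k.
\]

\medskip
\noindent\textbf{Case 4: $X$ and $Y$ are nonempty and disjoint, and $d\geq3$.}
Take the highest vertex $t$ in $X$ and the lowest vertex $b$ in $Y$. We identify $T_t$ and $B_b$ with the hypercubes on the sets of edges at $t$ and at $b$, respectively. Let $E$ be the smallest face containing $t$ and $b$, and put
\[
\mathcal{C}=T_t\cap B_b=\{F\in L(P) : F\supseteq E\}.
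\]
Neither $X$ nor $Y$ belongs to $\mathcal C$, since they are disjoint. We can therefore choose an edge $e$ of $E$ at $t$ that is not contained in $X$, and an edge $f$ of $E$ at $b$ that is not contained in $Y$.

Next we choose two auxiliary faces $X'\in T_t$ and $Y'\in B_b$. The situation is symmetric under exchanging $(X,t,e)$ with $(Y,b,f)$ and $h$ with $-h$, which allows the following normalizations.
\begin{enumerate}
\item[(i)] If $E$ is an edge, so that $e=f=E$, assume that $\dim X$ is even. Put $X'=E$ and $Y'=\{b\}$.
\item[(ii)] If $\dim E\geq2$, assume that $\dim Y\equiv d\pmod 2$. Put $X'=P$, and let $Y'$ be the facet that contains $b$ but not $f$.
\end{enumerate}
In both situations, $X'$ and $Y'$ are adjacent in the cover graph, $X'\in\mathcal C$, and $Y'\notin\mathcal C$. Moreover, $X'$ has the parity opposite to that of $X$, and $Y'$ has the parity opposite to that of $Y$.

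Apply Lemma~\ref{lem:punctured}(2) to $T_t$ with the direction $e$, and to $B_b$ with the direction $f$. For $(U,V)$ we take $(X',X)$ and $(Y',Y)$ in situation (i), and $(X,X')$ and $(Y,Y')$ in situation (ii). The required inclusions hold because, once the distinguished direction is removed, $X'$ and $Y'$ become the empty set in (i) and the full set in (ii). We obtain perfect matchings
\[
M\text{ of }T_t\setminus\{X,X'\}\qquad\text{and}\qquad N\text{ of }B_b\setminus\{Y,Y'\}.
\]
Every face in $\mathcal C$ contains both $e$ and $f$. So an edge of $M$ with both ends in $\mathcal C$ does not have direction $e$, and an edge of $N$ with both ends in $\mathcal C$ does not have direction $f$. The two faces used as $V$ have opposite parities. We conclude:
\begin{quote}
$(*)$ If an edge of $M$ and an edge of $N$ have all their ends in $\mathcal C$, then their lower ends have opposite parities.
\end{quote}

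In the standard block system, replace $T_t$ and $B_b$ with the edges of $M$, the edges of $N$, and the two blocks $\{X,Y\}$ and $\{X',Y'\}$. Each occurrence of a face in $T_t$ or in $B_b$ is replaced by exactly one occurrence in a new block. The result is thus a block system on $G'$.

It remains to prove that it is connected. Let $W$ be the set of vertices other than $t$ and $b$. Since $d\geq3$, this set is nonempty and, by Balinski's theorem, induces a connected graph. By Lemma~\ref{lem:connected}, the blocks $T_w,B_w$ with $w\in W$ lie in one component of the block graph. Suppose that there is another component $\mathcal K$, and let $\mathcal Z$ be the union of its blocks. Both blocks containing a given face of $\mathcal Z$ belong to $\mathcal K$. Hence the highest and the lowest vertex of a nonempty face in $\mathcal Z$ lie in $\{t,b\}$, which gives
\[
\mathcal Z\subseteq\mathcal C\cup\{\emptyset,\{t\},\{b\}\}.
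\]
We now rule out the possibilities in turn.
\begin{itemize}
\item \emph{The block $\{X,Y\}$ is not in $\mathcal K$.} At least one of $X,Y$ has positive dimension, and neither belongs to $\mathcal C$.
\item \emph{The face $\{t\}$ is not in $\mathcal Z$.} If $\{t\}=X$, this follows from the previous point. Otherwise $M$ matches $\{t\}$ with an edge of $P$ at $t$. If that edge were in $\mathcal Z$, it would be in $\mathcal C$, and so it would equal $E$. We would then be in situation (i), where $E=X'$ is not covered by $M$.
\item \emph{The faces $\emptyset$ and $\{b\}$ are not in $\mathcal Z$.} They are joined to $\{t\}$ through the blocks $B_t=\{\emptyset,\{t\}\}$ and $T_b=\{\emptyset,\{b\}\}$. It follows that $\mathcal Z\subseteq\mathcal C$.
\item \emph{The block $\{X',Y'\}$ is not in $\mathcal K$.} This holds because $Y'\notin\mathcal C$.
\end{itemize}
So every block of $\mathcal K$ is an edge of $M$ or of $N$ with both ends in $\mathcal C$. As $M$ and $N$ are matchings, every face of $\mathcal Z$ lies on one edge of each. A face of least dimension in $\mathcal Z$ is the lower end of both of its edges, which contradicts $(*)$. Therefore the block system is connected, and the proof is complete.
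\end{proof}

\appendix
\section{Fink's theorem}\label{sec:fink}

To keep the paper self-contained, we recall the proof of Theorem~\ref{thm:fink}. The argument is Fink's \cite{Fink}.

\begin{proof}[Proof of Theorem~\ref{thm:fink}]
We use induction on the dimension $k$ of the hypercube $Q$. If $k=1$, the only pairing and the only perfect matching form two parallel edges, which is a circuit.

Let $k\geq2$, and let $p$ be a pairing of $Q$. Choose a coordinate in which the two members of some pair of $p$ differ. It splits $Q$ into two hypercubes $Q^0,Q^1$ of dimension $k-1$. Call a pair of $p$ \emph{crossing} if it meets both. There is at least one crossing pair, and their number is even because $|Q^0|$ is even. Let $p^j$ be the set of pairs of $p$ that lie inside $Q^j$.

Choose any pairing $q^0$ of the ends in $Q^0$ of the crossing pairs. By induction, there is a perfect matching $m^0$ of $Q^0$ such that $p^0\sqcup q^0\sqcup m^0$ is a circuit. Since $q^0$ is nonempty, $p^0\sqcup m^0$ is a disjoint union of paths covering $Q^0$, and the ends of these paths are the ends in $Q^0$ of the crossing pairs. Extend each path by the crossing pairs at its two ends. The ends of the extended paths define a pairing $q^1$ of the ends in $Q^1$ of the crossing pairs.

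By induction again, there is a perfect matching $m^1$ of $Q^1$ such that $p^1\sqcup q^1\sqcup m^1$ is a circuit. Replacing each pair of $q^1$ with the corresponding extended path turns this circuit into $p\sqcup m^0\sqcup m^1$. So $m^0\cup m^1$ is the required perfect matching.
\end{proof}

\end{document}
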